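\documentclass[12pt,a4paper]{article}

\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Piecewise affine approximation of H\"older continuous homeomorphisms on a prescribed mesh}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\subsection*{Abstract}

Bellido and Mora-Corral proved that a planar homeomorphism which is H\"older continuous of exponent $\alpha$, together with its inverse, is a limit of piecewise affine homeomorphisms in the H\"older norm of some exponent $\beta<\alpha$. We give a short elementary proof. It needs no assumption on the inverse and works for every $\beta<\alpha$, which is the optimal range. The main point is that the mesh never has to be refined: on any given triangulation there is a piecewise affine homeomorphism whose uniform distance from the given map is at most a fixed multiple of the largest oscillation of that map on a triangle. On a uniform mesh, the H\"older estimate follows at once.

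\section{Introduction}

We study the approximation of a homeomorphism $h$, defined on a planar polygon, by piecewise affine homeomorphisms. The question comes from nonlinear elasticity, where deformations are injective and their finite element approximations should be injective too; see Ball \cite{Ball}. Interpolating $h$ at the vertices of a mesh does not solve it, because the interpolant may fold.

Approximation in the supremum norm goes back to Rad\'o \cite{Rado}; see also Moise \cite{Moise}. Bellido and Mora-Corral \cite{BM} obtained approximation in a H\"older norm. They assume that $h$ and $h^{-1}$ are H\"older continuous of exponent $\alpha$, and reach an exponent $\beta$ that depends only on $\alpha$ and is about $\alpha^7/3$ when $\alpha$ is small. Sobolev norms were later treated by Iwaniec, Kovalev and Onninen \cite{IKO}, Daneri and Pratelli \cite{DP}, and Hencl and Pratelli \cite{HP}. Hencl and Koski \cite{HK} solved the related problem of extending a H\"older embedding of the circle to the disc. We prove the theorem of \cite{BM} in the following stronger form.

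\begin{theorem}\label{th:intro}
Let $\Omega\subset\R^2$ be a closed polygon, let $0<\beta<\alpha\le1$, and let $h\in C^\alpha(\Omega,\R^2)$ be a homeomorphism. For every $\varepsilon>0$ there is a piecewise affine homeomorphism $f:\Omega\to\R^2$ with $\|f-h\|_\beta<\varepsilon$.
\end{theorem}

Theorem \ref{th:main} below adds a rate of convergence, which implies the rate found in \cite{BM}.

The proof in \cite{BM} follows Moise. It replaces $h$ by a polygonal map on the edges of a mesh and extends that map into each triangle. Both operations add vertices, and most of the work lies in bounding the sides and angles of the resulting triangles. We keep the mesh fixed and choose only the values at its vertices, so there are no new sides or angles to bound.

\begin{theorem}\label{th:mesh}
Let $K$ be a triangulation of a closed polygon $\Omega$, and let $h:\Omega\to\R^2$ be a homeomorphism such that $\diam h(\sigma)<\delta$ for every triangle $\sigma$ of $K$. Then there is a homeomorphism $f:\Omega\to\R^2$, affine on every triangle of $K$, with $\|f-h\|_\infty\le13\delta$.
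\end{theorem}

Without the bound, this is F\'ary's theorem \cite{Fary} on drawing a plane graph with straight edges. We are not aware of an earlier statement with the bound. To obtain it, we find paths in the curved mesh that follow the lines of a square grid of spacing $4\delta$, pull them straight, and apply F\'ary's theorem inside each of the resulting convex cells.

Several ingredients have earlier sources. F\'ary's theorem with a prescribed convex boundary is due to Tutte \cite{Tutte}; the form in Proposition \ref{prop:fill} is contained in Floater \cite{Floater}, and the short proof we include is an induction of the kind used in \cite{Thomassen,CYN}. Cutting a convex drawing along a path is a known device in graph drawing \cite{EFLN,CEGL}. Working with convex cells in the target, and not in the domain, is an idea of \cite{IKO}. The passage from a uniform bound and a gradient bound to a H\"older bound is the interpolation argument of \cite{BM}.

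Section \ref{se:notation} fixes the terminology and Section \ref{se:plan} lists the steps. Theorem \ref{th:mesh} is proved in Sections \ref{se:skeleton}--\ref{se:construction}. Section \ref{se:estimates} deduces Theorem \ref{th:intro} and shows that the range of $\beta$ cannot be enlarged.

\section{Notations and definitions}\label{se:notation}

As in \cite{BM}, a \emph{closed polygon} is a compact set $\Omega\subset\R^2$, equal to the closure of its interior and bounded by finitely many simple closed polygonal curves. It may be disconnected or have holes, and the curves may touch. A \emph{triangulation} of $\Omega$ is a finite simplicial complex with union $\Omega$. A \emph{homeomorphism} $\Omega\to\R^2$ is a continuous injective map. It is \emph{piecewise affine} if it is affine on every triangle of some triangulation. We write
\[
 |u|_\beta=\sup_{x\ne y}\frac{|u(x)-u(y)|}{|x-y|^\beta},\qquad \|u\|_\beta=\|u\|_\infty+|u|_\beta .
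\]

\emph{Plane graphs} are finite, with no loops or multiple edges, and their edges are arbitrary arcs. A path is \emph{induced} if no edge joins two of its vertices that are not consecutive. A \emph{disc} is a plane graph whose unbounded face is bounded by a cycle, called its \emph{boundary}, and whose other faces, its \emph{triangles}, are bounded by $3$-cycles. We identify a disc with the closed region that it occupies. Vertices and edges that are not on the boundary are \emph{inner}. A \emph{chord} is an inner edge with both ends on the boundary.

A disc is also an abstract simplicial complex. A \emph{drawing} of it assigns a point $p(v)\in\R^2$ to each vertex $v$, in such a way that the map of the complex which extends $p$ affinely over each triangle is injective.

We use only qualitative facts of plane topology. These are invariance of domain, the Jordan--Schoenflies theorem, and the following textbook consequence of the latter.
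\begin{itemize}
\item[(T)] One can add edges to any plane graph with at least three vertices so as to obtain a plane graph in which every face is bounded by a $3$-cycle.
\end{itemize}
See \cite[Section 4.2]{Diestel} for polygonal edges. The general case is the same, since a homeomorphism of the plane makes all edges polygonal \cite[Chapter 10]{Moise}.

\section{Plan of the proof}\label{se:plan}

In Theorem \ref{th:mesh} we may scale and translate the target. So in Sections \ref{se:skeleton} and \ref{se:construction} we assume that $\delta=1$ and that $h(\Omega)$ lies in the interior of $Q=[0,4n]^2$, for an integer $n\ge2$. The \emph{grid lines} are the segments $\{4i\}\times[0,4n]$ and $[0,4n]\times\{4j\}$ with $0<i,j<n$, each ordered by its varying coordinate.

\begin{description}
\item[{\it Step 1: Approximation in the skeleton.}] We place a copy of $K$ in a disc with boundary $\partial Q$, in which each grid line is followed closely by an induced path.
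\item[{\it Step 2: Extension from the boundary.}] We show that a disc with a convex boundary can be cut along an induced path, and that it can be drawn with straight edges.
\item[{\it Step 3: Construction of the homeomorphism.}] We cut along the paths of Step 1 and draw each piece. Every piece is small and is drawn near its original position, so no vertex moves far. This gives Theorem \ref{th:mesh}.
\item[{\it Step 4: H\"older estimates.}] On a uniform mesh of size $r$, Theorem \ref{th:mesh} gives an error of order $r^\alpha$, and hence a gradient of order $r^{\alpha-1}$.
\end{description}

\section{Approximation in the skeleton}\label{se:skeleton}

A \emph{shadow} of a grid line $\ell$ in a plane graph is a walk $v_0,\dots,v_m$, together with \emph{marks} $z_0<\dots<z_m$ on $\ell$, such that $v_0=z_0$ and $v_m=z_m$ are the ends of $\ell$ and $|v_k-z_k|<1$ for all $k$.

Inside $h(\Omega)$ we find shadows by walking around the curved triangles that $\ell$ meets. Outside $h(\Omega)$ we walk along $\ell$ itself.

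\begin{proposition}\label{prop:skeleton}
There is a disc $D$ with boundary $\partial Q$ such that:
\begin{enumerate}
\item[(a)] for each triangle $abc$ of $K$, the points $h(a),h(b),h(c)$ are the vertices of a triangle of $D$;
\item[(b)] the boundary vertices are the points of $4\Z^2\cap\partial Q$, and there are no chords;
\item[(c)] each grid line has a shadow that is an induced path. Its edges have diameter less than $1$, and its vertices other than the ends are inner.
\end{enumerate}
\end{proposition}

\begin{proof}
Call the sets $h(\sigma)$, for $\sigma$ a triangle of $K$, \emph{tiles}. Travel along a grid line $\ell$ by the following rule. If the current point lies in a tile that contains a later point of $\ell$, \emph{jump} to the last point of $\ell$ in that tile. Otherwise, since the tiles are closed and finite in number, $\ell$ continues with an open segment outside $h(\Omega)$. Follow it to the next point of $h(\Omega)$, or to the end of $\ell$, and call the segment covered a \emph{gap}. Every jump ends, and every gap but the first begins, at the last point of $\ell$ in some tile. So the journey has finitely many moves.

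\emph{The graph.} Let $G$ consist of $\partial Q$, the images of the edges of $K$, and the gaps of all grid lines. Its vertices are the points of $4\Z^2\cap\partial Q$, the images of the vertices of $K$, and the ends and crossings of gaps. Add further vertices inside each gap, at least one, so that its edges are shorter than $1$.

By invariance of domain, a gap can meet $h(\Omega)$ only in $h(\partial\Omega)$. Its end may subdivide the image of an edge $e\subset\partial\Omega$ of $K$. In that case we restore the lost edge: we join the ends of $e$ by a slightly bent copy of $e$ inside the unique triangle of $K$ that contains $e$, and add the image of this copy to $G$. Now $G$ is a plane graph, and for each triangle $abc$ of $K$ it has a bounded face whose boundary is the $3$-cycle $h(a)h(b)h(c)$. All edges of $G$ that are not on $\partial Q$ have diameter less than $1$. In particular, none of them joins two vertices of $\partial Q$.

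\emph{The shadows.} Turn the journey along $\ell$ into a walk in $G$ by keeping the gaps and replacing each jump with a walk on the boundary of its tile. This is possible because the tiles of two consecutive jumps meet, and so share a vertex, while an end of a gap that lies in a tile is a vertex on the boundary of that tile. Mark each vertex on a gap by itself, and each vertex passed during a jump by the starting point of that jump. The marks are nondecreasing, and each is at distance less than $1$ from its vertex. A small perturbation of the intermediate marks makes them strictly increasing. Thus $\ell$ has a shadow in $G$.

Choose a shadow with the fewest terms. It is an induced path, since a repeated vertex or an edge between nonconsecutive vertices would let us shorten it. The only vertices of $\partial Q$ within distance $1$ of $\ell$ are the ends of $\ell$. So the path has no other vertex, and no edge, on $\partial Q$.

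\emph{The disc.} Join a temporary vertex outside $Q$ to all vertices on $\partial Q$, apply (T), and delete that vertex. This gives a disc, and no edge has been added in a face of $G$ bounded by a $3$-cycle. Subdivide the edges supplied by (T) one at a time, joining each new vertex to the opposite vertices of the two adjacent triangles. In the resulting disc $D$, every edge between two vertices of $G$ belongs to $G$. Hence (a), (b) and (c) hold.
\end{proof}

\section{Extension from the boundary to the whole disc}\label{se:extension}

In this section $D$ is any disc. Let $P$ be a convex polygon with nonempty interior; its \emph{sides} are the maximal segments in $\partial P$. A \emph{frame} for $D$ on $P$ is a placement $p$ of the boundary vertices of $D$ such that:
\begin{itemize}
\item extended affinely over the edges, $p$ maps the boundary of $D$ homeomorphically onto $\partial P$;
\item no chord has both ends placed on the same side of $P$.
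\end{itemize}

\begin{lemma}\label{le:cut}
Let $p$ be a frame for $D$ on $P$. Let $\gamma$ be an induced path whose ends $a,b$ are boundary vertices not placed on a common side of $P$, and whose other vertices are inner. Place these other vertices at any distinct points of the open segment $(p(a),p(b))$, in their order along $\gamma$.

Then the two discs into which $\gamma$ cuts $D$ are framed on the two polygons into which $[p(a),p(b)]$ cuts $P$. Drawings of the two discs onto these polygons, extending the frames, combine into a drawing of $D$ onto $P$.
\end{lemma}

\begin{proof}
Only the condition on chords needs checking for the new frames. A side of either new polygon is $[p(a),p(b)]$ or lies in a side of $P$. No chord lies along the former, because $\gamma$ is induced, and none lies along the latter, because $p$ is a frame. The two drawings agree on $\gamma$, and their images meet only in the image of $\gamma$. So their union is injective.
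\end{proof}

\begin{proposition}\label{prop:fill}
Every frame for $D$ on $P$ extends to a drawing of $D$ onto $P$.
\end{proposition}

\begin{proof}
We use induction on the number of triangles; one triangle is trivial. If $D$ has a chord, cut along it by Lemma \ref{le:cut} and draw the two parts by induction.

Suppose that $D$ has several triangles and no chord. Let $v$ be a vertex placed at a corner of $P$, and let $u_0,\dots,u_m$ be its neighbours in order, with $u_0,u_m$ on the boundary. As there is no chord, $m\ge2$ and $u_1,\dots,u_{m-1}$ are inner. Place these vertices in order on a circular arc that runs from $p(u_0)$ to $p(u_m)$ through the interior of the triangle $p(u_0)p(v)p(u_m)$.

The triangles $p(v)p(u_{k-1})p(u_k)$, $1\le k\le m$, form a fan. Cutting it off $P$ leaves a convex polygon $P'$, and each segment $[p(u_{k-1}),p(u_k)]$ is a whole side of $P'$. Every chord of the disc $D-v$ has an end among $u_1,\dots,u_{m-1}$, so it does not lie along a side of $P'$. Thus $D-v$ is framed on $P'$. Draw it by induction and put the fan back.
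\end{proof}

\section{Construction of the homeomorphism}\label{se:construction}

\begin{proof}[Proof of Theorem \ref{th:mesh}]
Take $D$ from Proposition \ref{prop:skeleton}. Let $R_j$ be the shadow of the horizontal grid line at height $4j$, and $S_i$ the shadow of the vertical one at abscissa $4i$. Let $R_0,R_n$ be the bottom and top of $Q$, with each vertex as its own mark. The vertices of a shadow are at distance less than $1$ from its grid line, so all its points are at distance less than $2$. Hence the $R_j$ are pairwise disjoint, and so are the $S_i$.

\emph{Horizontal cuts.} By (b), the identity is a frame for $D$ on $Q$. Apply Lemma \ref{le:cut} to $R_1,\dots,R_{n-1}$ in turn, placing each vertex at its mark. We obtain discs $D_j$, $0\le j<n$. The disc $D_j$ is bounded by $R_j$, $R_{j+1}$ and two edges of $\partial Q$, and it is framed on the rectangle $[0,4n]\times[4j,4j+4]$.

\emph{Vertical cuts.} Each $S_i$ runs from $R_0$ to $R_n$. So it has a subpath $S_{ij}$ from $R_j$ to $R_{j+1}$ whose other vertices are inner vertices of $D_j$; this subpath is induced. Its ends have abscissae differing from $4i$ by less than $1$, and they have been moved by less than $1$. They are therefore placed on the bottom and top of the rectangle, with abscissae in $(4i-2,4i+2)$. For $0<i<n$ these intervals are disjoint and avoid $0$ and $4n$. Hence Lemma \ref{le:cut} applies to $S_{1j},\dots,S_{n-1,j}$ in turn. It cuts $D_j$ into discs $D_{ij}$, $0\le i<n$, framed on trapezoids
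\begin{equation}\label{eq:new}
 P_{ij}\subset[4i-2,4i+6]\times[4j,4j+4].
\end{equation}
Draw each $D_{ij}$ onto $P_{ij}$ by Proposition \ref{prop:fill}. By Lemma \ref{le:cut}, these drawings combine into a drawing $p$ of $D$.

\emph{The displacement.} The boundary of $D_j$ has ordinates in $[4j-2,4j+6]$. The boundary of $D_{ij}$ consists of two lateral paths, whose abscissae lie in $[4i-2,4i+6]$, and of subpaths of $R_j$ and $R_{j+1}$. The marks of these subpaths lie in $P_{ij}$, so their points have abscissae in $[4i-4,4i+8]$. A disc lies in the convex hull of its boundary, and therefore
\begin{equation}\label{eq:old}
 D_{ij}\subset[4i-4,4i+8]\times[4j-2,4j+6].
\end{equation}
By \eqref{eq:new} and \eqref{eq:old}, every vertex $w$ of $D$ satisfies $|p(w)-w|\le\sqrt{10^2+6^2}<12$.

Set $f(v)=p(h(v))$ at the vertices of $K$, and extend $f$ affinely over the triangles. By (a), the map $v\mapsto h(v)$ identifies $K$ with a subcomplex of $D$, so $f$ is injective. If $x=\sum\lambda_kv_k$ is a convex combination of the vertices of a triangle of $K$, then
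\[
 |f(x)-h(x)|\le\sum\lambda_k\bigl(|f(v_k)-h(v_k)|+|h(v_k)-h(x)|\bigr)<12+1 . \qedhere
\]
\end{proof}

\section{Estimates in the H\"older norm}\label{se:estimates}

Fix a triangulation $L$ of $\Omega$. Since $\Omega$ need not be convex, we need the following elementary fact to pass from one triangle of $L$ to another.

\begin{lemma}\label{le:glue}
There are $\rho,c>0$ with this property. If $\sigma,\tau$ are triangles of $L$, and $x\in\sigma$, $y\in\tau$ satisfy $|x-y|<\rho$, then some $z\in\sigma\cap\tau$ satisfies $|x-z|+|z-y|\le c|x-y|$.
\end{lemma}

\begin{proof}
Take $\rho$ smaller than the distance between any two disjoint triangles of $L$, so that $\sigma$ meets $\tau$. We may assume that $\sigma\ne\tau$. Choose an affine function $\phi$ that vanishes on $\sigma\cap\tau$, is nonpositive on $\tau$, and is positive at the vertices of $\sigma$ outside $\tau$. After multiplying $\phi$ by a constant, we have $\dist(\cdot,\sigma\cap\tau)\le\phi$ at the vertices of $\sigma$, and hence on $\sigma$ by convexity. The point $z\in\sigma\cap\tau$ nearest to $x$ then satisfies $|x-z|\le\phi(x)-\phi(y)\le|\nabla\phi|\,|x-y|$. So $c=1+2|\nabla\phi|$ works for this pair of triangles, and there are finitely many pairs.
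\end{proof}

\begin{theorem}\label{th:main}
For every closed polygon $\Omega$ there are constants $r_0,C>0$ with the following property. Let $0<\alpha\le1$, let $h:\Omega\to\R^2$ be a homeomorphism with $|h|_\alpha\le H<\infty$, and let $0<r\le r_0$. Then there is a piecewise affine homeomorphism $f:\Omega\to\R^2$ such that
\[
 \|f-h\|_\infty\le26Hr^\alpha\qquad\text{and}\qquad|f-h|_\beta\le CHr^{\alpha-\beta}\quad\text{for all }\ 0<\beta\le\alpha .
\]
\end{theorem}

\begin{proof}
The constants $C_1,C_2,C_3$ below depend only on $L$. Let $d$ be the length of the longest edge of $L$, and put $r_0=\min\{\rho,d\}$ and $N=\lceil d/r\rceil\le2d/r$. Divide each triangle of $L$ into $N^2$ congruent triangles by lines parallel to its sides. This gives a triangulation $K$ whose triangles have diameter at most $r$ and heights at least $r/C_1$.

Theorem \ref{th:mesh} with $\delta=2Hr^\alpha$ provides $f$ and the first estimate. It follows that the values of $f$ at two vertices of a triangle of $K$ differ by at most $53Hr^\alpha$. Hence $|\nabla f|\le C_2Hr^{\alpha-1}$, and $f$ is Lipschitz with this constant on each triangle of $L$. By Lemma \ref{le:glue},
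\[
 |f(x)-f(y)|\le C_3Hr^{\alpha-1}|x-y|\qquad\text{whenever }\ |x-y|<r .
\]
Write $u=f-h$ and $t=|x-y|$. If $t<r$, then
\[
 |u(x)-u(y)|\le C_3Hr^{\alpha-1}t+Ht^\alpha\le(C_3+1)Hr^{\alpha-\beta}t^\beta .
\]
If $t\ge r$, then $|u(x)-u(y)|\le52Hr^\alpha\le52Hr^{\alpha-\beta}t^\beta$.
\end{proof}

Letting $r\to0$ proves Theorem \ref{th:intro}. In terms of $\varepsilon=26Hr^\alpha$, the estimates give
\[
 \|f-h\|_\infty\le\varepsilon,\qquad|f-h|_\beta\le CH^{\beta/\alpha}\varepsilon^{1-\beta/\alpha}.
\]
The quantitative theorem of Bellido and Mora-Corral \cite[Theorem 7.6]{BM} allows $h^{-1}$ a different H\"older exponent $\tilde\alpha$. It bounds $|f-h|_\beta$ by a multiple of $\varepsilon^{1-\frac\beta\alpha(1-a_4)}$ for $\beta<\alpha/(1-a_4)$, where $a_4\le0$ depends on $\alpha$ and $\tilde\alpha$. For $\varepsilon\le1$ this follows from the estimate above. Moreover, the angles of our meshes are bounded below independently of $r$ for every $\alpha$; in \cite{BM} this is obtained for $\alpha=\tilde\alpha=1$.

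We close with the optimality of the range $\beta<\alpha$. For $\alpha<1$, it is observed in \cite{BM} that the map $(x_1,x_2)\mapsto(|x_1|^\alpha\operatorname{sgn}x_1,x_2)$, whose inverse is Lipschitz on bounded sets, is not a limit of piecewise affine maps in $C^\alpha$ near the origin. For $\alpha=1$, take a measurable set $E\subset[0,1]$ such that $E$ and its complement both have positive measure in every subinterval. Then
\[
 h(x_1,x_2)=\bigl(x_1+|E\cap[0,x_1]|,\;x_2\bigr)
\]
is bi-Lipschitz on $[0,1]^2$. In every triangle, $\partial_1h_1$ takes each of the values $1$ and $2$ on a set of positive area. So $|f-h|_1\ge1/2$ for every piecewise affine $f$. Thus, for all $\alpha,\tilde\alpha\in(0,1]$, the exponents $\beta$ for which approximation is always possible form exactly the interval $(0,\alpha)$. This answers the questions raised at the end of \cite{BM}.

\end{document}
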